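\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{assum}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tX}{\tilde X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\rank}{\operatorname{rank}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\Box$\medskip}
\title{Variable Selection with Error Control on Every Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Error control for high-dimensional variable selection usually rests on properties of the design that cannot be checked, such as exchangeability or restricted eigenvalues. We give a procedure for the sparse Gaussian linear model that needs no such property. It consists of a few Lasso fits to perturbed data, followed by one convex programme per variable. On every fixed design it yields simultaneous confidence intervals and controls the familywise error rate in finite samples. The support is arbitrary, and the non-zero coefficients are arbitrary up to a small random perturbation. We prove that the procedure is also nearly optimal on every design and for every variable. Up to a factor of order $\sqrt{\log p}$, each interval is no longer than the information-theoretic detection limit of that variable in that design, evaluated at a sparsity larger by a factor $p^{o(1)}$. The coefficients are assumed polynomially bounded and the noise level known.
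\end{abstract}

\section{Introduction}

Meinshausen and B\"uhlmann (2010) set two goals for variable selection with many more variables than observations. False selections should be controlled at the given sample size, and a computationally feasible method should find the relevant variables without restrictive conditions on the design. Their stability selection reaches the first goal if the noise variables are exchangeable. With the randomised Lasso it reaches the second under a condition on sparse eigenvalues.

Much later work has weakened these assumptions. Shah and Samworth (2013) remove exchangeability, but their bound concerns variables with low selection probability, which need not be the variables with zero coefficient. Sample splitting (Wasserman and Roeder, 2009) and the debiased Lasso (Zhang and Zhang, 2014; van de Geer et al., 2014; Javanmard and Montanari, 2014) do test the coefficients. Their validity depends on eigenvalue conditions of a kind that is hard to verify (Bandeira et al., 2013). Model-X knockoffs (Cand\`es et al., 2018) need the distribution of the covariates. Conditions that can be verified efficiently are conservative, and typically stop at a sparsity of order $\sqrt n$ (Juditsky and Nemirovski, 2011, 2026). The theory of optimal inference under sparsity has concentrated on well-conditioned random designs (Cai and Guo, 2017; Xie and Huang, 2026).

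A real design may contain some variables that are easily told apart from the rest and others that are hopelessly confounded. One would like a single feasible method that is valid whatever the design, and that detects each variable about as well as the design permits. We show that such a method exists if the non-zero coefficients are not finely tuned against the design. The proof of optimality turns the output of the method into a least favourable distribution for the design at hand. This is why no structural condition on the design appears on either side of the comparison.

\subsection{Preliminaries and examples}

Consider the linear model
\begin{equation}\label{model}
Y=X\beta+\varepsilon,\qquad \varepsilon\sim\cN(0,\sigma^2I_n),
\end{equation}
with a fixed $n\times p$ matrix $X$, where $p\ge2$. The columns are scaled so that $\|X_k\|_2=1$. Nothing else is assumed about $X$. The noise level is known and we choose units with $\sigma=1$. Write $S=\{k:\beta_k\ne0\}$ for the relevant variables and $N=\{k:\beta_k=0\}$ for the noise variables. The letter $c$ denotes absolute constants, which may change from line to line.

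\begin{assum}[Sparse, generic coefficients]\label{ass}
We have $\beta_k=U_kZ_k$, where $U_1,\dots,U_p$, the vector $Z$ and the noise $\varepsilon$ are independent. Each $U_k$ takes values in $[-1,1]$ and has a density bounded by $\Gamma$. The vector $Z$, which may be fixed or random, satisfies
\[
E\|Z\|_0\le s,\qquad E\|Z\|_1\le sB .
\]
The bounds $s\in[1,p]$, $B\ge2$ and $\Gamma\ge1$ are known. The distributions are not.
\end{assum}

As a first example, let $Z$ be any fixed $s$-sparse vector with entries bounded by $B$. It may be chosen with full knowledge of $X$. Let each $U_k$ be uniform on $[0.99,1]$. Then $\beta$ has the support and signs of $Z$ and agrees with it to one per cent, and $\Gamma=100$.

As a second example, let each $U_k$ be uniform on $[0,1]$, so that $\Gamma=1$. We denote the resulting class of laws of $\beta$ by $\cU(s,B)$. By Khinchine's theorem, a law on the line is unimodal about zero if and only if it is the law of $UZ$, with $U$ uniform on $[0,1]$ and $Z$ independent of $U$. The class therefore contains all product laws with marginals unimodal about zero that obey the two moment bounds, and all mixtures of these. This includes the usual spike-and-slab priors. Unimodality of effects has been advocated as a working assumption by Stephens (2017).

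The bound $B$ may be very crude. Any fixed power of $p$ will do.

\subsection{Outline}

Section~\ref{sec:method} describes the procedure and its error control. Section~\ref{sec:opt} states the optimality result, compares it with earlier work and derives explicit conditions for consistent selection. Section~\ref{sec:disc} discusses the limitations. All proofs are in the Appendix.

\section{Iterated stability selection}\label{sec:method}

Like stability selection, the procedure runs the Lasso on perturbed versions of the data and keeps track of the variables that recur. It differs in two ways. A variable scores whenever it is close to the span of the selected variables, whether or not it is selected itself. The scores are also used to transform the design before the next run.

\subsection{Blind spots of the Lasso}

For a matrix $\tX$, a response $R$ and a penalty $\lambda>0$, consider the Lasso
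\begin{equation}\label{lasso}
\hat\gamma\in\operatorname{argmin}_{\gamma}\ \tfrac12\|R-\tX\gamma\|_2^2+\lambda\|\gamma\|_1 .
\end{equation}
The residual $\rho(R)=R-\tX\hat\gamma$ is unique.

\begin{definition}[Selected span]
The selected span is the span of the columns $\tX_k$ with $|\tX_k^T\rho(R)|=\lambda$. We write $\Pi(R)$ for the orthogonal projection onto it.
\end{definition}

On a badly behaved design the Lasso can miss a variable however large its coefficient. The selected span is more reliable. Lemma~\ref{lem:blind} shows that, for every design and almost every $R$,
\begin{equation}\label{blind}
\int_{-\infty}^{\infty}\big\|\{I-\Pi(R+x\tX_k)\}\tX_k\big\|_2^2\,dx\ \le\ 2\lambda .
\end{equation}
The coefficient values at which a variable is far from the selected span thus form a set of length $O(\lambda)$. For an orthogonal design this blind spot is $[-\lambda,\lambda]$. Correlation can move it elsewhere but cannot make it longer, so a generic large coefficient is unlikely to fall into it.

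\subsection{The procedure}

We may assume $n\le p$, after projecting the data onto the column space of $X$. We round $B$ up to a power of two. The procedure uses a number of rounds $T$, noise levels $\tau_t=g^{T-t}$ with $g\ge2$, a promotion factor $H$ and a penalty constant $\kappa$. Their values are given in Section~\ref{sec:control}.

By adding and subtracting simulated noise, we first split $Y$ into copies $Y^{(0)},\dots,Y^{(T)}$; see Section~\ref{sec:split}. Given $\beta$, the copies are independent and Gaussian with mean $X\beta$. For $t<T$ the covariance of $Y^{(t)}$ is $\tau_t^2I$. The covariance of $Y^{(T)}$ is a multiple of $I$, at most $\frac32I$.

Each variable carries a weight $w_k$ and a scale $d_k$. Their current values define
\begin{equation}\label{C}
C=I+\sum_{k=1}^p\frac{w_k}{d_k^2}X_kX_k^T .
\end{equation}
Multiplying by $C^{-1/2}$ shrinks the directions that are shared by variables of large total weight.

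\medskip\noindent
\fbox{\parbox{0.96\textwidth}{
\textbf{Iterated stability selection.} Start with $w_k=1/p$ and $d_k=1$ for all $k$. For $t=0,\dots,T$:
\begin{enumerate}
\item[(a)] \emph{Rescale.} While some $k$ has $d_k>1/B$ and $X_k^TC^{-1}X_k\le d_k^2/4$, halve $d_k$ for the first such $k$ and update $C$. Afterwards, if $t=T$, stop and return $d_1,\dots,d_p$.
\item[(b)] \emph{Perturb and fit.} Draw a new $G_t\sim\cN(0,I)$ and put
\[
\tX_k=C^{-1/2}X_k/d_k,\qquad R_t=C^{-1/2}Y^{(t)}+\tau_t(I-C^{-1})^{1/2}G_t .
\]
Solve (\ref{lasso}) with response $R_t$ and $\lambda_t=\kappa\tau_t$. Let $\Pi_t=\Pi(R_t)$.
\item[(c)] \emph{Promote.} For each $k$ with $\|\Pi_t\tX_k\|_2^2\ge1/8$, replace $w_k$ by $\min(Hw_k,4)$.
\end{enumerate}}}
\medskip

We shall see that the returned scales satisfy $\sum_kd_k|\beta_k|\le D$ with high probability, for a known number $D$ that is not much larger than $s$. Sparsity is thereby replaced by a convex constraint, under which the bias of a linear estimator is easy to bound. For each $j$, let $z_j$ attain
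\begin{equation}\label{omega}
\omega_j=\min_{z\in\mathbb R^n}\Big\{\|z\|_2+D\max_{k}\frac{|z^TX_k-1_{\{k=j\}}|}{d_k}\Big\}.
\end{equation}

\begin{definition}[Intervals and selected variables]
For a level $\alpha\in(0,1)$, let $q=\sqrt{3\log(4p/\alpha)}$ and
\[
I_j=\big[z_j^TY^{(T)}-q\omega_j,\ z_j^TY^{(T)}+q\omega_j\big],\qquad \hat S=\{j:0\notin I_j\}.
\]
The number of false selections is $V=|N\cap\hat S|$.
\end{definition}

\subsection{Choice of regularisation and error control}\label{sec:control}

None of the tuning parameters depends on the design. With $\ell=\log(16\Gamma pB/\alpha)$, we take
\begin{equation}\label{tuning}
g=e^{\ell^{1/3}(\log\ell)^{2/3}},\qquad H=e^{\ell^{2/3}(\log\ell)^{1/3}},\qquad \kappa=6\sqrt{\log(2p)},\qquad T=\Big\lceil\frac{\log B}{\log g}\Big\rceil,
\end{equation}
and
\begin{equation}\label{D}
L=\Big\lceil\frac{\log(4p)}{\log H}\Big\rceil,\qquad K_0=(2g)^L(9\kappa)^T,\qquad D=\frac{20\,\Gamma K_0\,s}{\alpha}.
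\end{equation}

\begin{theorem}[Error control]\label{thm:error}
Let $X$ be any design and let Assumption~\ref{ass} hold. Then
\[
P(\beta_j\in I_j\ \text{for all } j=1,\dots,p)\ \ge\ 1-\alpha .
\]
In particular $P(V>0)\le\alpha$.
\end{theorem}

\begin{remark}
The probability includes the multipliers $U_k$. The bound holds for every admissible fixed $Z$, so there is no averaging over supports, signs or designs. By Markov's inequality, the coverage conditional on $\beta$ is at least $1-\sqrt\alpha$, except for a set of multipliers of probability at most $\sqrt\alpha$.
\end{remark}

\begin{remark}
There is reason to think that some genericity is needed. Suppose that a fast procedure were valid for every design and every fixed sparse $\beta$, and powerful on Gaussian designs. Apply it to $Y=xX_j+\varepsilon$ with $x$ large. It selects $j$ on a Gaussian design, but must not do so if $X_j$ is a combination of $s$ other columns. It would therefore detect planted sparse dependencies. Closely related detection problems are conjectured to be hard for $n\ll s^2$ (Kelner et al., 2024). We do not use this conjecture.
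\end{remark}

\subsection{Computational requirements}

There are at most $p\log_2B$ halvings over all rounds, each a rank-one update of $C$. Apart from linear algebra, the work consists of $T\le\ell+1$ Lasso fits and the $p$ second-order cone programmes (\ref{omega}). The procedure thus runs in polynomial time, with an exponent that does not depend on $s$. As is customary, we treat these convex programmes as solved exactly and ignore rounding.

\section{Optimal variable selection}\label{sec:opt}

Error control alone could be had by selecting nothing. On an arbitrary design there is no universal rate against which to measure power, since some coefficients may not even be identifiable. We therefore compare with the best that can be done for the given design and the given variable.

\subsection{Detection limits}

\begin{definition}[Detection limit]
The detection limit $\Delta_j(m,B')$ of variable $j$ in the design $X$ is the supremum of all $\Delta\ge0$ with the following property. There is a law in $\cU(m,B')$ with $\beta_j=0$ almost surely, under which the distributions of
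\[
X\beta+\varepsilon\qquad\text{and}\qquad X\beta+xX_j+\varepsilon
\]
are within total variation distance $1/5$ for all $|x|\le\Delta$.
\end{definition}

Below this limit no method works, whatever its computational cost. A rule that selects $j$ with probability at most $5\%$ under every null law in $\cU(m,B')$ has power at most $25\%$ against some alternative with $\beta_j=x$, for each $|x|<\Delta_j(m,B')$. The null laws satisfy Assumption~\ref{ass}, so the limit also binds competitors that exploit genericity.

The following is our main result.

\begin{theorem}[Optimality on every design]\label{thm:opt}
Let $X$ be any design and let Assumption~\ref{ass} hold. For a suitable absolute constant $c$, put
\[
K=\frac\Gamma\alpha\exp\big\{c\,\ell^{2/3}(\log\ell)^{1/3}\big\}.
\]
With probability at least $1-\alpha$,
\begin{equation}\label{main}
\omega_j\ \le\ 200\,\Delta_j(Ks,KsB)\qquad\text{for all } j=1,\dots,p .
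\end{equation}
Consequently, with probability at least $1-2\alpha$,
\begin{equation}\label{sandwich}
\big\{j:|\beta_j|>400\,q\,\Delta_j(Ks,KsB)\big\}\ \subseteq\ \hat S\ \subseteq\ S .
\end{equation}
\end{theorem}

\begin{remark}
If $B$ is at most polynomial in $p$ and $\Gamma/\alpha=p^{o(1)}$, then $K=p^{o(1)}$ and $q=O(\sqrt{\log p})$. Any variable that an unrestricted procedure can detect against a background of $sp^{o(1)}$ others is then found in polynomial time against a background of $s$ others, once its coefficient is larger by a factor $O(\sqrt{\log p})$. This last factor is needed for familywise control already on orthogonal designs.
\end{remark}

The proof has two parts. The first shows that a relevant variable is promoted in most of the rounds in which it stands well above the noise, while the total weight stays of order $sp^{o(1)}$. The difficulty is that the transformed design depends on $\beta$, so that the blind spot in (\ref{blind}) could follow the true coefficient. The added noise limits how much earlier rounds reveal about that coefficient, and we track this amount for each variable separately.

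The second part shows that a long interval is always justified. The solution of the dual of (\ref{omega}) is a direction $h$ with $h_j=\omega_j$ that hardly changes $X\beta$. It is usually dense, so it does not directly give two sparse vectors that are hard to distinguish. We imitate a shift by $h$ with a sparse random vector. The error of the imitation is hidden behind Gaussian coefficients on a small set of variables, which is extracted from the weights $w_k$.

\paragraph{Relation to other work.}
The closest result in aim is the group-bound method of Meinshausen (2015). It is valid without design conditions, but its target is the minimal $\ell_1$-norm solution of the noiseless problem, which on a general design differs from the sparse vector $\beta$. The intervals (\ref{omega}) are an instance of the theory of Donoho (1994) for convex parameter sets. Armstrong et al.\ (2020) apply that theory to regression, and obtain near-optimal intervals on any design under a norm bound supplied by the user. Here the bound is learned from the data, and optimality holds relative to the non-convex sparse class.

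For prediction on arbitrary designs, Zhang et al.\ (2014) prove a computational lower bound. Kelner et al.\ (2023, 2024) study adaptation and rescaling of the variables, and Chandrasekaran et al.\ (2025) give an efficient method for random supports. These papers do not treat tests or intervals.

Several ingredients are borrowed. Perturbing a worst-case input is the idea of smoothed analysis (Spielman and Teng, 2004). Splitting Gaussian data by added noise is studied by Rasines and Young (2023), and using noise to limit the effect of adaptivity follows Dwork et al.\ (2015). Step (a) is a regularised form of radial isotropic scaling (Forster, 2002), and step (c) resembles the reweighting of Clarkson (1995). Inequality (\ref{blind}) can be seen as a quantitative relative of Terracini's lemma on secant varieties. Hiding a shift by sparse contamination is known from lower bounds for a null location parameter (Carpentier et al., 2021; Kotekal and Gao, 2024). We need a version that preserves unimodality and works through an arbitrary design.

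\subsection{Example: consistent variable selection}

Theorem~\ref{thm:opt} transfers guarantees from exhaustive search to our procedure, because any estimator gives an upper bound on $\Delta_j$. Let $\phi_j(m)$ be the smallest distance from $X_j$ to a span of at most $m$ other columns. Let $\phi_{\min}(m)$ be the minimum of $\|Xh\|_2/\|h\|_2$ over $0<\|h\|_0\le m$. Note that $\phi_j(m)\ge\phi_{\min}(m+1)$.

\begin{corollary}\label{cor}
On the event (\ref{sandwich}), no noise variable is selected, and variable $j$ is selected in each of the following cases.
\begin{enumerate}
\item[(i)] $|\beta_j|>c\,q\sqrt{Ks\log p}\,/\,\phi_j(22Ks)$.
\item[(ii)] Some $z$ has $z^TX_j=1$ and $\max_{k\ne j}|z^TX_k|\le\mu$, and
\[
|\beta_j|>c\,q\Big\{\|z\|_2+\frac{\mu Ks\sqrt{\log p}}{\phi_{\min}(22Ks)}\Big\}.
\]
\end{enumerate}
\end{corollary}

Case (i) asks only that $X_j$ cannot be imitated by $22Ks$ other variables. The rest of the design may contain duplicates or any other exact dependence, in which case restricted eigenvalues vanish. If (i) holds for all $j\in S$ and $\alpha\to0$, then $P(\hat S=S)\to1$. Neither the irrepresentable condition nor an upper eigenvalue bound is involved.

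For a Gaussian design whose covariance has eigenvalues bounded away from zero and infinity, case (ii) applies with $\|z\|_2=O(1)$ and $\mu=O(\sqrt{\log p/n})$ when $Ks\log p=o(n)$. With columns rescaled to norm $\sqrt n$, the threshold is of order $q(n^{-1/2}+Ks\log p/n)$. Up to $q$ and $K$ this is the rate of Cai and Guo (2017). Validity does not depend on the design being of this kind.

\section{Discussion}\label{sec:disc}

For generic sparse coefficients, conditions on the design are not needed for error control. They are also not needed for a feasible method to come close to the best possible power. The design only determines how large a coefficient must be before it can be detected, and the procedure reports this through the lengths of its intervals.

The result has limitations. The noise is Gaussian with known variance, a bound on the sparsity is required, and the guarantee averages over small perturbations of the coefficients. Optimality is relative to a class with larger sparsity and a polynomially larger bound on the coefficients. The factor $K$ is subpolynomial but not polylogarithmic, and we do not know whether this loss is necessary. The constants are far too large for routine use, and we report no numerical results.

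\section{Appendix}

\subsection{Data splitting and basic properties}\label{sec:split}

Put $a_t=\tau_t^{-2}$ for $t<T$ and $a_T=1-\sum_{t<T}a_t$. Since $g\ge2$, we have $a_T\ge2/3$. Draw independent $\zeta_t\sim\cN(0,a_t^{-1}I)$ and set
\[
Y^{(t)}=Y+\zeta_t-\sum_{u=0}^Ta_u\zeta_u .
\]
Given $\beta$, the covariance of $Y^{(t)}$ and $Y^{(u)}$ is $a_t^{-1}1_{\{t=u\}}I$. The copies therefore have the stated properties.

Write $C_t$ and $d_{k,t}$ for the values after step (a) of round $t$. They are measurable with respect to $\cF_t=\sigma(R_0,\dots,R_{t-1})$. By the construction in step (b), for $t<T$,
\begin{equation}\label{Rt}
R_t=C_t^{-1/2}X\beta+\tau_t\xi_t=\tX\gamma+\tau_t\xi_t,\qquad \gamma_k=d_{k,t}\beta_k,
\end{equation}
where $\xi_t\sim\cN(0,I)$ is independent of $(U,Z,\cF_t)$.

The matrix $C$ only increases during the procedure, and $d_k$ is halved only when $X_k^TC^{-1}X_k\le(d_k/2)^2$. Hence, at all times,
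\begin{equation}\label{inv}
X_k^TC^{-1}X_k\le d_k^2,\qquad \sum_kw_k\tX_k\tX_k^T=I-C^{-1}\preceq I .
\end{equation}
Call variable $k$ \emph{open} in round $t$ if $d_{k,t}>1/B$, and \emph{closed} otherwise. A closed variable stays closed. An open variable has $\|\tX_k\|_2^2>1/4$, because step (a) has ended. If $w_k=4$, then $C\succeq4X_kX_k^T/d_k^2$, so $X_k^TC^{-1}X_k\le d_k^2/4$ whatever the current $d_k$. A variable that has been promoted $L$ times has $w_k=4$, and is therefore closed from the next round on.

\subsection{Proof of Theorem \ref{thm:error}}

We use the following facts from Tibshirani and Taylor (2012), which hold for every matrix $\tX$ and every $\lambda>0$. The residual $\rho(R)$ is the Euclidean projection of $R$ onto $\{\rho:\|\tX^T\rho\|_\infty\le\lambda\}$, and so is Lipschitz in $R$. Outside a Lebesgue null set it is locally affine, with Jacobian $I-\Pi(R)$.

\begin{lemma}\label{lem:blind}
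Inequality (\ref{blind}) holds for every $k$ and almost every $R\in\mathbb R^n$.
\end{lemma}
\begin{proof}
The function $x\mapsto\tX_k^T\rho(R+x\tX_k)$ is Lipschitz and takes values in $[-\lambda,\lambda]$. By Fubini's theorem, for almost every $R$ its derivative equals the integrand in (\ref{blind}) at almost every $x$. Integration gives the claim.
\end{proof}

\begin{lemma}\label{lem:mass}
Under Assumption~\ref{ass}, for $t=0,\dots,T$ and with $\tau_T=1$,
\[
E\sum_kd_{k,t}|\beta_k|\ \le\ 10\,\Gamma K_0\,s\,\tau_t .
\]
\end{lemma}
\begin{proof}
Fix $k$. Condition throughout on $Z$ and on all $U_i$ with $i\ne k$, and suppose $b=|Z_k|>0$. Then $\beta_k$ has a density of at most $\Gamma/b$, supported on $[-b,b]$. This is at most $5\Gamma$ times the density of $\cN(0,b^2)$. Let $Q$ be the law of the experiment when $\beta_k$ is drawn from $\cN(0,b^2)$ instead. Expectations of non-negative quantities are at most $5\Gamma$ times their values under $Q$. Define
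\[
x_t=\frac{b\,d_{k,t}}{\tau_t},\qquad M_t=1+\frac bB+\sum_{u<t}x_u .
\]
Since $\tau_0\ge B$, we have $x_0\le M_0$. The scales do not increase, so $x_t\le gx_{t-1}$. Thus $x_t\le gM_t$ for all $t$.

\emph{Step 1: the chance of no promotion.} By (\ref{Rt}), the likelihood of $R_0,\dots,R_{t-1}$ is a product of Gaussian densities whose means are affine in $\beta_k$. Under $Q$ and given $\cF_t$, the coefficient $\beta_k$ is therefore Gaussian. By (\ref{inv}) its precision is
\[
\frac1{b^2}+\sum_{u<t}\frac{X_k^TC_u^{-1}X_k}{\tau_u^2}\ \le\ \frac{1+\sum_{u<t}x_u^2}{b^2}\ \le\ \frac{M_t^2}{b^2}.
\]
Its conditional density is thus at most $M_t/(b\sqrt{2\pi})$.

Write $R_t=R'+d_{k,t}\beta_k\tX_k$. Given $\cF_t$, the vector $R'$ has a density and is independent of $\beta_k$. If $k$ is open and is not promoted, then $\|(I-\Pi_t)\tX_k\|_2^2>1/8$. By Lemma~\ref{lem:blind}, for almost every $R'$ this confines $\beta_k$ to a set of length at most $16\lambda_t/d_{k,t}$. On the event that $k$ is open in round $t<T$, we obtain
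\begin{equation}\label{fail}
Q(k\text{ is not promoted in round }t\mid\cF_t)\ \le\ \min(1,\,7\kappa M_t/x_t).
\end{equation}

\emph{Step 2: a potential.} Let $n_t$ be the number of promotions of $k$ before round $t$, and put
\[
\Psi_t=M_t\,(2g)^{-n_t}\,1\{k\text{ is open in round }t\}.
\]
The quantity $M_{t+1}=M_t+x_t$ is $\cF_t$-measurable. By (\ref{fail}) and $x_t\le gM_t$,
\[
E_Q(\Psi_{t+1}\mid\cF_t)\le\Psi_t\Big(1+\frac{x_t}{M_t}\Big)\Big\{\frac1{2g}+\min\Big(1,\frac{7\kappa M_t}{x_t}\Big)\Big\}\le(2+7\kappa)\Psi_t\le9\kappa\Psi_t .
\]
Hence $E_Q\Psi_t\le(9\kappa)^TM_0$.

If $k$ is open in round $t$, then $n_t\le L-1$, and so $x_t\le gM_t\le\frac12(2g)^L\Psi_t$. If it is closed, then $x_t\le b/B\le M_0$. Therefore $E_Qx_t\le(K_0/2+1)M_0\le K_0M_0$.

Under the original law, $d_{k,t}|\beta_k|\le\tau_tx_t$. It follows that
\[
E(d_{k,t}|\beta_k|\mid Z)\le5\Gamma K_0\tau_t\,(1+|Z_k|/B)\,1\{Z_k\ne0\}.
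\]
Sum over $k$ and use the two moment bounds on $Z$.
\end{proof}

By Lemma~\ref{lem:mass} with $t=T$ and Markov's inequality, $\sum_kd_k|\beta_k|\le D$ with probability at least $1-\alpha/2$. The noise $\varepsilon^{(T)}=Y^{(T)}-X\beta$ is independent of the vectors $z_j$ and has covariance at most $\frac32I$. With probability at least $1-2pe^{-q^2/3}=1-\alpha/2$, we thus have $|z_j^T\varepsilon^{(T)}|\le q\|z_j\|_2$ for all $j$. On both events,
\[
|z_j^TY^{(T)}-\beta_j|\le|z_j^T\varepsilon^{(T)}|+\sum_kd_k|\beta_k|\,\frac{|z_j^TX_k-1_{\{k=j\}}|}{d_k}\le q\,\omega_j ,
\]
since $q\ge1$. This proves Theorem~\ref{thm:error}.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:opt}}

Let $W=\sum_kw_k$ be the total weight at the end of the procedure. Lemma~\ref{lem:weight} bounds $W$. Lemma~\ref{lem:subset} replaces the weights by a small set of variables that excludes $j$. Lemma~\ref{lem:shift} imitates a small shift of one coefficient by a rare unimodal perturbation. Lemma~\ref{lem:lower} combines the last two into a least favourable law.

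\begin{lemma}\label{lem:weight}
Under Assumption~\ref{ass}, $E(W)\le177\,HT\kappa\,\Gamma K_0\,s$.
\end{lemma}
\begin{proof}
By (\ref{inv}), the total weight increases in round $t$ by at most
\[
8H\sum_kw_k\|\Pi_t\tX_k\|_2^2\ \le\ 8H\rank(\Pi_t).
\]
In the notation of (\ref{Rt}), let $e=\tX(\hat\gamma-\gamma)$. The Lasso fit is Lipschitz in $R_t$, with divergence $\rank(\Pi_t)$ almost everywhere. Stein's identity, applied given $(\beta,\cF_t)$, yields $E\rank(\Pi_t)=E(\xi_t^Te)/\tau_t$. Comparing the objective (\ref{lasso}) at $\hat\gamma$ and at $\gamma$ gives
\begin{equation}\label{basic}
\tfrac12\|e\|_2^2+\lambda_t\|\hat\gamma\|_1\le\tau_t\xi_t^Te+\lambda_t\|\gamma\|_1 .
\end{equation}

Let $\Omega$ be the event $\|\tX^T\xi_t\|_\infty\le\kappa/2$. Since $\|\tX_k\|_2\le1$, we have $P(\Omega^c)\le2pe^{-\kappa^2/8}\le(2p)^{-3}$. On $\Omega$, inequality (\ref{basic}) gives $\|\hat\gamma\|_1\le3\|\gamma\|_1$ and hence $\xi_t^Te\le2\kappa\|\gamma\|_1$. In all cases it gives $\|e\|_2\le2\tau_t\|\xi_t\|_2+(2\lambda_t\|\gamma\|_1)^{1/2}$, and hence $\xi_t^Te\le3\tau_t\|\xi_t\|_2^2+\kappa\|\gamma\|_1/2$.

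As $n\le p$, we have $E\|\xi_t\|_2^4\le(2p)^2$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:mass} now show that
\[
E\rank(\Pi_t)\le\frac{2\kappa E\|\gamma\|_1}{\tau_t}+3(2p)^{-1/2}\le22\,\kappa\,\Gamma K_0\,s .
\]
The initial weight is $1$. Summing over $t<T$ completes the proof.
\end{proof}

From here on $w$, $d$ and $C$ are the final values, regarded as fixed. Put $u_k=X_k/d_k$ and $\Sigma_A=I+\sum_{a\in A}u_au_a^T$. We use the elementary identity
\begin{equation}\label{repr}
u^T(I+MM^T)^{-1}u=\min\{\|e\|_2^2+\|b\|_2^2:\ u=e+Mb\},
\end{equation}
valid for every matrix $M$.

\begin{lemma}\label{lem:subset}
For every $j$ there is a set $A_1$ with $j\notin A_1$ and $|A_1|\le2\ell W$, such that $u_k^T\Sigma_{A_1}^{-1}u_k\le49$ for all $k\ne j$.
\end{lemma}
\begin{proof}
Start with $A=\emptyset$. While some $k$ has $u_k^T\Sigma_A^{-1}u_k>7$, add it to $A$; such a $k$ cannot be in $A$ already. Each addition multiplies $\det\Sigma_A$ by more than $8>e^2$. By (\ref{inv}),
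\[
e^{2|A|}\le\det\Sigma_A\le\det\Big(C+\sum_{a\in A}u_au_a^T\Big)\le\det(C)\exp\Big(\sum_{a\in A}u_a^TC^{-1}u_a\Big)\le\det(C)\,e^{|A|}.
\]
So $|A|\le\log\det C$. The eigenvalues of $C$ lie in $[1,1+4pB^2]$, and $\log x\le(1+\log x)(1-1/x)$ for $x\ge1$. Therefore
\[
|A|\le2\ell\operatorname{tr}(I-C^{-1})=2\ell\sum_kw_k\,u_k^TC^{-1}u_k\le2\ell W .
\]

If $j\notin A$ we are done. Otherwise use (\ref{repr}) to write $u_k=e_k+\sum_{a\in A}b_{ka}u_a$ with $\|e_k\|_2^2+\sum_ab_{ka}^2\le7$. If $b_{kj}=0$ for all $k\neq j$, delete $j$ from $A$. If not, let $i\ne j$ maximise $|b_{ij}|$ and put $A_1=(A\cup\{i\})\setminus\{j\}$. For $k\ne j$, the ratio $r_k=b_{kj}/b_{ij}$ lies in $[-1,1]$. The vector $u_k-r_ku_i$ has a representation of norm at most $2\sqrt7$ that does not involve $u_j$. Adding back $r_ku_i$ represents $u_k$ over $A_1$ with norm at most $1+2\sqrt7\le7$.
\end{proof}

Let $\varphi_v$ denote the density of $\cN(0,v)$, let $\delta_x$ be the unit mass at $x$, and let $*$ denote convolution.

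\begin{lemma}\label{lem:shift}
For every integer $r\ge1$ there is $\Lambda\in[1,e^{cr}]$ with the following property. For each $a\in(0,1/\Lambda]$ there are laws $\nu_x$, $|x|\le a$, that are unimodal about zero, give mass $\Lambda a$ to $\mathbb R\setminus\{0\}$, have first absolute moment at most $2\Lambda a$, and satisfy
\[
\|(\nu_x-\delta_x*\nu_0)*\varphi_1\|_{L^1}\le2a\,e^{-r^2}.
\]
\end{lemma}
\begin{proof}
Let $v=e^{-r}/(2r)$ and
\[
J=\delta_0-(\delta_0-\varphi_v)^{*r}=\sum_{i=1}^r(-1)^{i-1}\binom ri\varphi_{iv}.
\]
For $u\le1$ we have $|\varphi_u''(y)|\le c\,u^{-3/2}e^{-2|y|}$. Hence $|J''(y)|\le(\Lambda/6)e^{-2|y|}$ for some $\Lambda\in[1,e^{cr}]$. Let $f(y)=\Lambda a\,e^{-|y|}/2$, and define
\[
\nu_0=(1-\Lambda a)\delta_0+f,\qquad \psi_x=(\delta_x-\delta_0)*J*\nu_0,\qquad\nu_x=\nu_0+\psi_x .
\]
The convolution of $e^{-2|y|}$ with $e^{-|y|}/2$ is at most $e^{-|y|}$. The same bound therefore holds for its convolution with $\nu_0$. As $|x|\le a\le1$, the mean value theorem gives
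\[
|\psi_x'(y)|\le a\,(\Lambda/6)\,e^{1-|y|}\le f(y).
\]
Since $|f'|=f$ away from zero, $f+\psi_x$ is non-decreasing on the negative half-line and non-increasing on the positive one. Integrating from infinity gives $|\psi_x|\le f$, so $0\le f+\psi_x\le2f$. Also $\int\psi_x=0$. Thus $\nu_x$ is a unimodal probability law with the stated mass and moment.

For the last claim, note that
\[
\delta_x*\nu_0-\nu_x=(\delta_x-\delta_0)*(\delta_0-\varphi_v)^{*r}*\nu_0,\qquad \varphi_1=\varphi_{1/2}*\varphi_{1/(2r)}^{*r}.
\]
We have $\|(\delta_x-\delta_0)*\varphi_{1/2}\|_{L^1}\le|x|\,\|\varphi_{1/2}'\|_{L^1}\le2a$. The heat equation and $\|\varphi_u''\|_{L^1}\le2/u$ give $\|\varphi_u-\varphi_{u+v}\|_{L^1}\le v/u$, which equals $e^{-r}$ for $u=1/(2r)$. Multiplying these $r+1$ bounds completes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $r=\lceil\sqrt{\log(280D)}\,\rceil$, let $\Lambda$ be as in Lemma~\ref{lem:shift}, and put $m=2\ell W+14D\Lambda$. Then $\omega_j\le200\,\Delta_j(m,2DB)$ for every $j$.
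\end{lemma}
\begin{proof}
The second term in (\ref{omega}) is the maximum of $h_j-z^TXh$ over the compact convex set $\{h:\sum_kd_k|h_k|\le D\}$. The infimum over $z$ of $\|z\|_2-z^TXh$ is $0$ if $\|Xh\|_2\le1$ and $-\infty$ otherwise. By the minimax theorem there is a vector $h$ with
\[
h_j=\omega_j>0,\qquad\|Xh\|_2\le1,\qquad\sum_kd_k|h_k|\le D .
\]
In particular $\|h\|_2\le\|h\|_1\le DB$. Put $a_k=7d_k|h_k|$, so that $\sum_ka_k\le7D$. With $A_1$ from Lemma~\ref{lem:subset}, let
\[
A=A_1\cup\{k\ne j:a_k>1/\Lambda\},\qquad F=\{k\notin A\cup\{j\}:h_k\ne0\}.
\]
Then $|A|\le2\ell W+7D\Lambda$. For $k\in F$, let $\nu^k_x$ be the laws of Lemma~\ref{lem:shift} with $a=a_k$.

\emph{Step 1: the null law.} Draw $\theta$ uniformly from $[-1/40,1/40]$. Given $\theta$, draw independent coefficients as follows:
\[
\beta_k\sim\cN(0,D^2B^2)\ \ (k\in A),\qquad 7d_k\beta_k\sim\nu^k_{7d_k\theta h_k}\ \ (k\in F),\qquad\beta_k=0\ \text{ otherwise}.
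\]
In particular $\beta_j=0$. Each of these laws is unimodal about zero. By Khinchine's theorem, $\beta_k=U_kZ_k$ with uniform $U_k$ that are independent of each other and of $(\theta,Z)$. Moreover,
\begin{align*}
E\|Z\|_0&\le|A|+\Lambda\sum_{k\in F}a_k\le m,\\
E\|Z\|_1=2E\|\beta\|_1&\le2DB|A|+4\Lambda\|h\|_1\le2DB\,m .
\end{align*}
So the law of $\beta$ lies in $\cU(m,2DB)$. The response is
\[
Y=\sum_{k\in F}\beta_kX_k+\eta,\qquad\eta\sim\cN(0,\Sigma),\qquad\Sigma=I+D^2B^2X_AX_A^T,
\]
with $\eta$ independent of $(\theta,\beta_F)$. Since $DB\ge1/d_k$ for all $k$, we have $\Sigma\succeq\Sigma_{A_1}$.

\emph{Step 2: replacing the perturbations by shifts.} Fix $\theta$ and $k\in F$. By Lemma~\ref{lem:subset}, $\Sigma\succeq u_ku_k^T/49$. We can thus write $\eta$ as $Gu_k/7$ plus an independent Gaussian vector, where $G\sim\cN(0,1)$. Since $\beta_kX_k=(7d_k\beta_k)u_k/7$, the response depends on $\beta_k$ and $G$ only through $7d_k\beta_k+G$.

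Let $\beta_k^0$, $k\in F$, be independent of each other and of $(\theta,\eta)$, with $7d_k\beta^0_k\sim\nu_0^k$. By Lemma~\ref{lem:shift}, replacing $\beta_k$ by $\beta_k^0+\theta h_k$ changes the law of $Y$ by at most $a_ke^{-r^2}$ in total variation. This holds whatever the laws of the other independent coefficients. Making the replacement for all $k\in F$ in turn costs at most $7De^{-r^2}\le1/40$. With $Y^0=\sum_{k\in F}\beta_k^0X_k+\eta$, the result is
\[
Y^0+\theta X_Fh_F=Y^0+\theta(Xh-X_Ah_A)-\theta\omega_jX_j .
\]

\emph{Step 3: removing the middle term.} By (\ref{repr}),
\[
(Xh-X_Ah_A)^T\Sigma^{-1}(Xh-X_Ah_A)\le\|Xh\|_2^2+\frac{\|h_A\|_2^2}{D^2B^2}\le2 .
\]
Shifting $\eta$ by $\theta(Xh-X_Ah_A)$ therefore changes its law by at most $|\theta|/\sqrt\pi\le1/40$. After averaging over $\theta$, the law of $Y$ is within $1/20$ of the law of $Y^0-\theta\omega_jX_j$.

\emph{Step 4: conclusion.} The variable $\theta\omega_j$ is independent of $Y^0$ and uniform on an interval of length $\omega_j/20$. Shifting it by $x$ changes its law by at most $20|x|/\omega_j$. Hence $Y$ and $Y+xX_j$ are within total variation distance $1/10+20|x|/\omega_j$. This is at most $1/5$ for $|x|\le\omega_j/200$.
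\end{proof}

It remains to collect the constants. Write $\Theta=\ell^{2/3}(\log\ell)^{1/3}=\log H$. From (\ref{tuning}) and (\ref{D}),
\[
L\log(2g)\le\Big(\frac\ell\Theta+1\Big)\log(2g)\le c\,\Theta,\qquad T\log(9\kappa)\le c\Big(\frac\ell{\log g}+1\Big)\log\ell\le c\,\Theta .
\]
So $K_0\le e^{c\Theta}$. It follows that $\log D\le c\ell$ and $\Lambda\le e^{c\sqrt\ell}\le e^{c\Theta}$. By Lemma~\ref{lem:weight} and Markov's inequality, $W\le e^{c\Theta}\Gamma s/\alpha$ with probability at least $1-\alpha$.

On this event $m\le Ks$ and $4D\le Ks$, provided the constant in $K$ is large enough. The spare factor of two covers the rounding of $B$. The classes $\cU(m,B')$ increase in both arguments, so Lemma~\ref{lem:lower} gives (\ref{main}). Finally, on the coverage event of Theorem~\ref{thm:error}, every $j$ with $|\beta_j|>2q\omega_j$ is selected and no $j\in N$ is. This gives (\ref{sandwich}).\hfill$\Box$

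\subsection{Proof of Corollary \ref{cor}}

Let $m=Ks$. Take any law in $\cU(m,KsB)$ with $j$th coordinate zero, and let $\beta$ be a draw from it with that coordinate replaced by $x$. By Markov's inequality, $\|\beta\|_0\le11m$ with probability at least $0.9$. Let $\check\beta$ be a least squares estimator among vectors with at most $11m$ non-zero entries, and let $P_A$ be the projection onto the span of $X_A$. Comparing residual sums of squares, and using a union bound for chi-squared variables, we have with probability at least $0.8$ that $\|\beta\|_0\le11m$ and
\[
\|X(\check\beta-\beta)\|_2\le2\max_{|A|\le22m}\|P_A\varepsilon\|_2\le c\sqrt{m\log p}.
\]
On this event $|\check\beta_j-x|\le c\sqrt{m\log p}/\phi_j(22m)$. In case (ii), the estimator $\check\beta_j+z^T(Y-X\check\beta)$ has error at most
\[
|z^T\varepsilon|+\mu\|\check\beta-\beta\|_1\le2\|z\|_2+\frac{c\,\mu\,m\sqrt{\log p}}{\phi_{\min}(22m)},
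\]
except on a further event of probability at most $0.05$.

In each case some estimator is within the stated error $\delta$ of $x$ with probability at least $3/4$, for every $x$. The laws of $Y$ at $x=0$ and at any $|x|>2\delta$ are then at total variation distance at least $1/2$. Hence $\Delta_j(Ks,KsB)\le2\delta$, and the claim follows from (\ref{sandwich}).\hfill$\Box$

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Armstrong, T., Koles\'ar, M. and Kwon, S. (2020). Bias-aware inference in regularized regression models. arXiv:2012.14823.

Bandeira, A., Dobriban, E., Mixon, D. and Sawin, W. (2013). Certifying the restricted isometry property is hard. \emph{IEEE Trans. Inform. Theory} 59.

Cai, T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45.

Cand\`es, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{J. R. Statist. Soc. B} 80.

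Carpentier, A., Delattre, S., Roquain, E. and Verzelen, N. (2021). Estimating minimum effect with outlier selection. \emph{Ann. Statist.} 49.

Chandrasekaran, G., Meka, R. and Stavropoulos, K. (2025). Sparse linear regression is easy on random supports. arXiv:2511.06211.

Clarkson, K. (1995). Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42.

Donoho, D. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22.

Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O. and Roth, A. (2015). Preserving statistical validity in adaptive data analysis. \emph{STOC}.

Forster, J. (2002). A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15.

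Juditsky, A. and Nemirovski, A. (2011). On verifiable sufficient conditions for sparse signal recovery via $\ell_1$ minimization. \emph{Math. Program.} 127.

Juditsky, A. and Nemirovski, A. (2026). Recovering linear images of sparse signals from indirect observations. arXiv:2609.06182.

Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2023). Feature adaptation for sparse linear regression. arXiv:2305.16892.

Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2024). Lasso with latents: efficient estimation, covariate rescaling, and computational-statistical gaps. \emph{COLT}.

Kotekal, S. and Gao, C. (2024). Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.

Meinshausen, N. (2015). Group bound: confidence intervals for groups of variables in sparse high dimensional regression without assumptions on the design. \emph{J. R. Statist. Soc. B} 77.

Meinshausen, N. and B\"uhlmann, P. (2010). Stability selection. \emph{J. R. Statist. Soc. B} 72. arXiv:0809.2932.

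Rasines, D. and Young, G. (2023). Splitting strategies for post-selection inference. \emph{Biometrika} 110.

Shah, R. and Samworth, R. (2013). Variable selection with error control: another look at stability selection. \emph{J. R. Statist. Soc. B} 75.

Spielman, D. and Teng, S.-H. (2004). Smoothed analysis of algorithms. \emph{J. ACM} 51.

Stephens, M. (2017). False discovery rates: a new deal. \emph{Biostatistics} 18.

Tibshirani, R. J. and Taylor, J. (2012). Degrees of freedom in lasso problems. \emph{Ann. Statist.} 40.

van de Geer, S., B\"uhlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} 42.

Wasserman, L. and Roeder, K. (2009). High-dimensional variable selection. \emph{Ann. Statist.} 37.

Xie, J. and Huang, D. (2026). Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360.

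Zhang, C.-H. and Zhang, S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Statist. Soc. B} 76.

Zhang, Y., Wainwright, M. and Jordan, M. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. \emph{COLT}.

}
\end{document}
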